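# Maximal Symmetry Algebras of Discrete Dynamical Systems Involving Several Species

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest finite dimension of the Lie point symmetry algebra of a uniform chain with nearest neighbour interactions. For two species it is 15, whether or not the interaction depends on time. For $m$ species and time independent interactions it is $2m(m+1)+\max(3,\lceil m/2\rceil+1)$. No assumption is made on the structure of the algebra. If the interaction may vary from site to site, no bound exists.

## 1. INTRODUCTION

This article determines how large the symmetry algebra of a system
$$\ddot x_n=F(t,x_{n-1},x_n,x_{n+1}),\qquad x_n\in\mathbb R^m,\quad n\in\mathbb Z, \tag{1.1}$$
can be without being infinite dimensional. The system describes a chain with $m$ species of atoms at each site. The interaction $F$ is the same at all sites. It is real analytic on $T\times\Omega$, where $T$ is an open interval and $\Omega\subset\mathbb R^{3m}$ is a domain, and is otherwise arbitrary. The chain is *autonomous* if $F$ does not depend on $t$.

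For one species, Levi and Winternitz [2] found symmetry algebras of dimension up to 7 for nonlinear interactions. They allowed a dependence on $n$, subject to a continuity assumption (see [3]). Gómez-Ullate, Lafortune and Winternitz [1] took up two species. They classified the algebras containing a copy of $\mathrm{sl}(2,\mathbb R)$ that acts linearly and identically at all sites, and listed finite dimensional ones of dimension up to 10. The other nonsolvable algebras, and the solvable ones, were left open. Later classifications concern a special class of diatomic chains, where the maximum is 5 [4], and one species on a triangular lattice [5]. We know of no earlier bound for the general system (1.1) with $m\ge2$.

We shall prove that the maximum for two species is 15. It is reached by
$$\ddot u_n=v_{n+1}-v_{n-1}+\frac1{u_{n+1}-u_{n-1}},\qquad \ddot v_n=0 . \tag{1.2}$$
We also obtain the exact maximum for autonomous chains with any number of species.

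As in the intrinsic method of [1,2], symmetries are vector fields
$$X=\tau(t)\partial_t+\sum_n\phi_n(t,x_n)\cdot\partial_{x_n},$$
analytic for $t\in T$, with arbitrary dependence on $n$. Systems made of noninteracting parts can also admit fields in which $\tau$ depends on $n$ [6]. Those are not counted here.

Instead of listing algebras, we count solutions of the determining equations. Two tools are borrowed from linear systems theory: the observability matrix, and the count of solutions of a recurrence by the degree of a determinant [7]. Standard facts on Lie algebras are taken from [8].

Section 2 contains the determining equations. Section 3 bounds the number of translational symmetries, and Section 4 shows how they compete with the matrix symmetries. The upper bounds are proved in Section 5. In Section 6 we construct interactions that attain them and state the main theorem. Conclusions are drawn in Section 7.

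## 2. FORMULATION OF THE PROBLEM

Put $y=(x_-,x_0,x_+)$ and let $J=(J_-,J_0,J_+)$ be the Jacobian matrix of $F$ with respect to $y$. For sequences of vectors and matrices we write
$$\lambda_{[n]}=(\lambda_{n-1},\lambda_n,\lambda_{n+1}),\qquad A_{[n]}=\mathrm{diag}(A_{n-1},A_n,A_{n+1}).$$
As in [1], the terms containing velocities in the invariance condition force
$$\phi_n=(\tfrac12\dot\tau+A_n)x_n+\lambda_n(t),\qquad \dot A_n=0. \tag{2.1}$$
The remaining determining equation is
$$\tfrac12\dddot\tau\,x_0+\ddot\lambda_n+(A_n-\tfrac32\dot\tau)F-\tau F_t=J\zeta,\qquad \zeta=(\tfrac12\dot\tau+A_{[n]})y+\lambda_{[n]} . \tag{2.2}$$
Its derivative along a constant vector $\eta=(\eta_-,\eta_0,\eta_+)$ is
$$\tfrac12\dddot\tau\,\eta_0+(A_n-2\dot\tau)J\eta-\tau J_t\eta-JA_{[n]}\eta=(\partial_\zeta J)\eta . \tag{2.3}$$

Let $L$ be the algebra of solutions of (2.2). We allow complex coefficients, which does not change its dimension, and put $V=\mathbb C^m$. The shift $\sigma$ of the index $n$ is an automorphism of $L$. Until the end of Section 5 we assume $\dim L<\infty$.

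The fields with $\tau=0$ form the *gauge algebra* $L_g$. The quotient $L/L_g$ is an algebra of vector fields on a line. By Lie's classification its dimension is at most 3, and it is $\mathrm{sl}(2)$ if the dimension is 3.

We write $X\in L_g$ as a sequence $X_n=A_nx+\lambda_n(t)$. Up to an overall sign, the commutator is
$$[X,X']_n=[A_n,A'_n]x+A_n\lambda'_n-A'_n\lambda_n .$$
The fields with $A=0$ form the ideal $N$ of *translations*. The quotient $G=L_g/N$ is the algebra of matrix parts $A=(A_n)$, and $GN\subset N$.

Let $U\subset V$ be the span of all values $\nu_n(t)$ with $\nu\in N$, and put
$$k=\dim U,\qquad K(t)=\{\nu_{[0]}(t):\nu\in N\}\subset U^3,\qquad B(k)=2k(k+1).$$
For $\nu\in N$, eq. (2.2) reads $\ddot\nu_n=J\nu_{[n]}$. Hence, for $\eta\in K(t)$, the vector $J\eta$ does not depend on $y$. By the symmetry of second derivatives, $\partial_\eta J=0$.

Finite dimensionality has two simple consequences. Suppose that $X\in L_g$ satisfies $X_0=0$ and $J_+X_1(x_+)\equiv0$. Eq. (2.2) at $n=0$ gives $J_-X_{-1}(x_-)\equiv0$. The parts of $X$ supported on $n>0$ and on $n<0$ are then separately symmetries. A nonzero sequence supported on a half line has linearly independent shifts, so both parts vanish. We obtain:

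**Lemma 1.** *If $X\in L_g$, $X_0=0$ and $J_+X_1\equiv0$, then $X=0$. In particular, an element of $L_g$ is determined by its components at two consecutive sites.*

Next let $X\in L_g$ satisfy $X_0=0$ and $X_{\pm1}=\varphi_\pm(t,x_\pm)f_\pm$, with constant vectors $f_\pm$. Suppose that $\nu=A\nu'\neq0$ for some $\nu'\in N$. Then $\nu_0=0$ and $\nu_{\pm1}=\theta_\pm(t)f_\pm$. By Lemma 1 neither $\theta_+$ nor $\theta_-$ vanishes identically. In particular $A_1\ne0$, so $\varphi_+$ depends on $x_+$. Eq. (2.2) at $n=0$, applied to $X$ and to $\nu$, gives
$$\varphi_-J_-f_-+\varphi_+J_+f_+=0,\qquad \theta_-J_-f_-+\theta_+J_+f_+=0 .$$
The determinant of this system is not identically zero. Thus $J_+f_+=0$, and Lemma 1 gives $X=0$, a contradiction. We obtain:

**Lemma 2.** *If $X\in L_g$, $X_0=0$, and each of $X_{-1}$, $X_1$ takes its values in a fixed line, then $AN=0$.*

## 3. THE TRANSLATIONS

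A *constrained chain* on a space $W$ is a linear system
$$\ddot\lambda_n=\Lambda(t)\lambda_{[n]},\qquad \ell_i(t)\lambda_{[n]}=0,\qquad \lambda_n(t)\in W, \tag{3.1}$$
with analytic coefficients and any number of scalar constraints $\ell_i$.

The translations solve such a system on $V$: take $\Lambda=J(t,y^0)$, and take the rows of all matrices $J(t,y)-\Lambda$ as constraints. The solutions of (3.1) with values in a fixed subspace solve a constrained chain on that subspace. To see this, project the first equation onto the subspace and add its other components to the constraints. Thus $N$ is the solution space of a constrained chain on $U$.

In this section $k=\dim W$, and the solution space $\mathcal N$ of (3.1) is finite dimensional. We write $z$ for the shift, so that $\Lambda=\Lambda_-z^{-1}+\Lambda_0+\Lambda_+z$, and similarly for $\ell_i$.

The *width* of a Laurent polynomial is the difference between its highest and lowest exponents. By the Smith normal form, a square system of recurrences with constant coefficients and nonzero determinant has a solution space whose dimension is the width of that determinant.

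Differentiate the constraints $j$ times and eliminate $\ddot\lambda$. This gives *rows of level $j$*, acting on $(\lambda,\dot\lambda)$. One differentiation takes a row $(P,Q)$ into $(\dot P+Q\Lambda,\;P+\dot Q)$. By induction, the exponents of $z$ at level $j$ are bounded in modulus by $1+\lfloor j/2\rfloor$ in $P$, and by $1+\lfloor (j-1)/2\rfloor$ in $Q$.

The rows of all levels have rank $2k$ over the field $\mathcal F(z)$, where $\mathcal F$ is the field of meromorphic functions of $t$. Otherwise, for every number $z\neq0$, some nonzero Cauchy data at a point $t_0$ would be annihilated by all rows. By analyticity they would produce a solution $z^n\lambda(t)$ of (3.1), and $\mathcal N$ would be infinite dimensional.

If one level adds nothing to the span of the preceding ones, neither does any later level. We can therefore choose $2k$ independent rows of levels at most $0,1,\dots,2k-1$. At a generic $t_0$ they give a square recurrence for the Cauchy data, and the Cauchy data determine the solution. Hence
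$$\dim\mathcal N\le\sum_{j=0}^{2k-1}2\bigl(1+\lfloor j/2\rfloor\bigr)=B(k). \tag{3.2}$$
Three variants will be needed.

1. Suppose that two constraints are independent over $\mathcal F$.
   - If they are independent over $\mathcal F(z)$, we can take two rows of level 0, two of level 1, and the rest of levels at most $2,\dots,2k-3$. The bound becomes $B(k)-4(k-1)$, with $k\ge2$.
   - If all constraints are proportional over $\mathcal F(z)$, a nonzero combination of the two has no term in $z^{+1}$. Its derivatives alone have rank $2k$, and each row loses one unit of width.

   In both cases $\dim\mathcal N\le B(k)-2k$.

2. Suppose that the equations also contain one unknown time independent scalar sequence, entering at the sites $n-1,n,n+1$. The same argument applies with $2k+1$ rows. For $k=1$ the bound is $2+2+4=8$.

3. Suppose that the coefficients are constant and there is one constraint $\ell$. By the Cayley–Hamilton theorem, the conditions on the Cauchy data are exactly that $\ell\Lambda^j$, $0\le j<k$, annihilate both $\lambda$ and $\dot\lambda$. Let $\Delta(z)$ be the determinant of these $k$ rows. The coefficients of $z^{\pm k(k+1)/2}$ in $\Delta$ are the determinants of the rows $\ell_\pm\Lambda_\pm^j$.

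We have proved:

**Lemma 3.** *A finite dimensional solution space of (3.1) has dimension at most $B(k)$. Moreover:*

*(i) with two independent constraints, the dimension is at most $B(k)-2k$;*

*(ii) with $k=1$ and one additional time independent unknown, it is at most 8;*

*(iii) with constant coefficients and one constraint, the solution space is finite dimensional if and only if $\Delta\neq0$. Its dimension is then even, and it equals $B(k)$ if and only if $\{\ell_+\Lambda_+^j\}_{j<k}$ and $\{\ell_-\Lambda_-^j\}_{j<k}$ are both bases.*

## 4. THE MATRIX COMPONENTS

Assume $k\geq1$. Let $\mathcal E$ be the associative algebra generated by $1$ and the restrictions to $U$ of the elements of $G$. It is shift invariant and acts faithfully on $N$. Let $\mathcal A\subset\mathrm{End}\,U$ be its image at one site.

By Lemma 1, an element of $\mathcal E$ vanishing at two consecutive sites is zero. Thus $\dim\mathcal E\le2\dim\mathcal A$. We shall estimate the excess
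$$\epsilon=\dim N+\dim\mathcal E-B(k).$$

### 4.1 Reduction to smaller chains

Let $\mathcal N$ be the finite dimensional solution space of a constrained chain on $W$. Let it be preserved by a finite dimensional, shift invariant, unital algebra of matrix sequences, and let $\mathcal J$ be a nonzero shift invariant ideal of that algebra.

The common kernel $W_1$ of the matrices $A_0$, $A\in\mathcal J$, is an invariant subspace. Let $\mathcal N_1$ consist of the solutions with values in $W_1$. Let $\mathcal N_2$ consist of the sequences $\lambda$ with values in $W/W_1$ such that $\mathcal J\lambda\subset\mathcal N$. Both spaces are finite dimensional and preserved by the algebra, and
$$\dim\mathcal N\le\dim\mathcal N_1+\dim\mathcal N_2 .$$
Both are solution spaces of constrained chains. For $\mathcal N_2$ the defining conditions are
$$A_0\ddot\lambda_n=\Lambda A_{[0]}\lambda_{[n]},\qquad \ell_iA_{[0]}\lambda_{[n]}=0\qquad(A\in\mathcal J).$$
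They can be solved for $\ddot\lambda_n$, because the $A_0$ have no common kernel on $W/W_1$.

We have $0\neq W_1\neq W$ if $\mathcal J$ is the radical, or a proper shift invariant ideal of a semisimple algebra. Start from $(N,\mathcal E)$ and repeat this step as long as possible. We obtain an $\mathcal A$-invariant flag in $U$, with quotients of dimensions $k_i$. On each quotient $\mathcal E$ acts as a product of copies of a full matrix algebra $\mathrm{Mat}_{d_i}$, and $\sigma$ permutes the copies cyclically.

Consider one quotient, with $p$ copies. The automorphism $\sigma^p$ of the first copy is inner, so it preserves a triangular subalgebra. The product of the shifts of this subalgebra is shift invariant. Applying the reduction to its radical repeatedly, we get $d_i$ layers of dimension $k_i/d_i$. By Lemma 3 this quotient contributes at most $d_iB(k_i/d_i)$ to $\dim N$.

The corresponding diagonal block of $\mathcal A$ has dimension at most $k_id_i$. Equality holds only if all its irreducible constituents have multiplicity one. Therefore
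$$\dim N\le\sum_i2k_i\Bigl(\frac{k_i}{d_i}+1\Bigr),\qquad \dim\mathcal A\le\sum_ik_id_i+\sum_{i<j}k_ik_j . \tag{4.1}$$
Since $k_i/d_i+d_i\le k_i+1$, we find
$$\dim N+2\dim\mathcal A\le B(k)+2k-2\sum_{i<j}k_ik_j . \tag{4.2}$$
In particular $\epsilon\le2k$.

### 4.2 The cases of positive excess

Assume $\epsilon>0$. If the flag has more than one quotient, (4.2) shows that it has exactly two, of dimensions $1$ and $k-1$. The right side of (4.2) is then $B(k)+2$, and the second inequality in (4.1) must be an equality. This gives case (c) below.

Now let there be one quotient, so that $\mathcal E\cong(\mathrm{Mat}_d)^p$.

1. If $1<d<k$, then $k/d+d\le k$, and (4.1) gives $\epsilon\le0$.

2. If $d=k\ge2$, then $\dim N\le4k$, and $p=1$ gives $\epsilon\le0$. Exactly one copy acts at each site, and no copy vanishes at two consecutive sites. Hence $p=2$. This is case (b).

3. If $d=1$, then $\mathcal E\cong\mathbb C^p$ with $p\le2k$. Any constraint satisfied by $N$ may be added to the system (3.1). By Lemma 3(i), $K(t)$ is therefore a hyperplane $\ker\ell(t)$ of $U^3$ for generic $t$. It is invariant under $\mathcal E$, so
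$$\ell A_{[n]}=\alpha_n\ell\qquad(A\in\mathcal E). \tag{4.3}$$
The functionals $\alpha_n$ are $p$-periodic in $n$ and run through the $p$ characters of $\mathcal E$.

In the last case we can bound $p$. Let $e$ be a primitive idempotent. Its $p$ shifts add up to $1$, so the ranks of $e_n$ over one period add up to $k$. Also $\ell e_{[n]}\ne0$ for just one $n$ in each period. If $p\ge k+2$, there is thus a site, say $0$, with $e_0=0$ and $\ell e_{[0]}=0$.

For $x\in e_1U$ we then have $(0,0,x)=\nu_{[0]}(t)$ for some $\nu\in eN$. Since $\nu_0\equiv0$, eq. (2.2) gives $J_+x=0$. Lemma 1 now yields $eN=0$, which is impossible. Hence $p\le k+1$.

We collect these results.

**Lemma 4.** *We have $\epsilon\le2k$. If $\epsilon>0$, one of the following holds.*

*(a) $\mathcal E\cong\mathbb C^p$ with $p\le k+1$, $K(t)=\ker\ell(t)$ for generic $t$, and (4.3) holds.*

*(b) $k\ge2$, $\dim N\le4k$, and $\mathcal E$ is the product of two copies of $\mathrm{Mat}_k$, supported on the even and on the odd sites respectively.*

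*(c) $k\geq2$ and $\dim N+2\dim\mathcal A\le B(k)+2$. In a suitable basis $\mathcal A$ is block triangular with two blocks, and contains all diagonal matrices and the entire off-diagonal block.*

## 5. UPPER BOUNDS ON THE DIMENSION

### 5.1 Translations spanning $V$: cases (b) and (c)

Let $k=m$, so that $G\subset\mathcal E$ and $\dim L_g\le B(m)+\epsilon$. We show that $\dim L_g\le B(m)$ in cases (b) and (c). Here $F$ may depend on $t$. Put
$$\mathfrak g=\{A_0:A\in G\},\qquad I=\{A_1:A\in G,\ A_0=0\}.$$
Then $I$ is an ideal of $\mathfrak g$, and $\dim G=\dim\mathfrak g+\dim I$.

**The alternating situation.** Suppose that $\mathcal E$ is the product of two copies of $\mathcal A$, supported on the even and on the odd sites, and that $\mathcal A$ contains the diagonal matrices.

The even and odd parts of a translation are then translations. The values $\nu_0(t)$, $\nu\in N$, form a coordinate subspace of $V$, which is all of $V$ for generic $t$. Thus $K(t)\supset0\oplus V\oplus0$. Also $J_+\not\equiv0$, by Lemma 1 applied to a translation supported on the odd sites.

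Let $X\in L_g$ have its matrix part $A$ supported on the even sites, and suppose that the odd part of its $\lambda$ belongs to $N$. In (2.3) at $n=0$ we then have $\zeta\in K(t)$. Taking $\eta=(0,0,\eta_+)$, we get $A_0J_+=0$. We apply this in two ways.

- The commutator of two fields with matrix parts supported on the even sites vanishes on the odd sites. Hence $[I,I]J_+=0$.
- Suppose that such a field $X$ has $A_0$ invertible. The matrix part $A'$ of $\sigma X$ is invertible in the odd factor of $\mathcal E$. The commutator $[\sigma X,X]$ lies in $N$ and has odd part $A'\lambda$. So the odd part of $\lambda$ lies in $N$, and $A_0J_+=0$, which is impossible. Hence $I$ contains no invertible matrix.

**Case (b).** The algebra $\mathfrak g$ is irreducible. The common kernel of $[I,I]$ is $\mathfrak g$-invariant and nonzero, so $I$ is Abelian. An Abelian ideal of an irreducible linear Lie algebra consists of scalars, so $I=0$. Therefore $\dim L_g\le4m+m^2\le B(m)$.

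**Case (c).** Suppose that $\dim L_g>B(m)$. Then $\dim G\ge2\dim\mathcal A-1$. Hence $\mathfrak g=\mathcal A$, and $I$ has codimension at most one in $\mathcal A$. It therefore contains $[\mathcal A,\mathcal A]$, and with it all off-diagonal matrix units of $\mathcal A$.

If $G=\mathcal E$, then $I$ is an associative ideal. If $G\ne\mathcal E$, then $\mathcal E\cong\mathcal A\times\mathcal A$. The centre of $\mathcal A$ consists of scalars, so the units of the two factors equal $0$ or $1$ at each site. Neither vanishes at two consecutive sites, so we are in the alternating situation. In both cases, either $I=\mathcal A$ or $I$ contains no invertible matrix.

The diagonal matrices in $I$ thus include a coordinate hyperplane. So $I$ contains a diagonal unit $E_{ii}$, and also a unit $E_{ij}$ or $E_{ji}$ with $j\neq i$. Let $e,E\in G$ vanish at site 0 and take these two values at site 1.

An element of $\mathcal E$ vanishing at site 0 is determined by its value at site 1. Hence $e^2=e$ and $e\mathcal Ee=\mathbb Ce$. Each $e_n$ is therefore zero or a primitive idempotent of $\mathcal A$. In the latter case it is conjugate to a diagonal unit and has rank one.

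Let $Y=ex+\kappa$ and $Y'=Ex+\lambda$ be the corresponding symmetries.

- If $eE=E$ and $Ee=0$, put $X=[Y,Y']=Ex+e\lambda-E\kappa$.
- If $Ee=E$ and $eE=0$, put $X=[Y,[Y,Y']]-[Y,Y']=2E(x+\kappa)$.

In both cases $X_0=0$, each $X_n$ takes its values in a fixed line, and $EN\neq0$. This contradicts Lemma 2.

### 5.2 Translations spanning $V$: case (a)

Here
$$J=\Lambda+g(w)\,\ell,\qquad w=\ell y,$$
locally, where the vector $g$ is not constant in $w$. The quantities $\Lambda$, $g$, $\ell$ may depend on $t$, which we fix at a generic value. We can take $\ell$ real. By (4.3), elements of $G$ are identified with $p$-periodic sequences $\alpha_n$.

**The matrix part.** Assume $G\ne0$. Let $e^{(j)}$ be the idempotent of $\mathcal E$ dual to $\alpha_j$. Choose $\eta\in e^{(0)}_{[0]}V^3$ with $\ell\eta=1$, and put $\psi_j(w)=e^{(j)}_0J\eta$. For $X\in L_g$, eq. (2.3) gives
$$(\alpha_j-\alpha_0)\psi_j=(\alpha_0w+\ell\lambda_{[0]})\,\psi_j' . \tag{5.1}$$
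Some element of $G$ has $\alpha_0\neq0$, so $\psi_0$ is constant. The set $\mathcal S$ of residues $j\ne0$ with $\psi_j\neq0$ is therefore nonempty.

Let $j\in\mathcal S$. Since $G$ and $1$ generate $\mathcal E$, the functionals $\alpha_j$ and $\alpha_0$ differ on $G$. By (5.1), $\psi_j$ is then not constant, and it is a multiple of $(w-w_0)^{q_j-1}$ with $q_j\neq1$. Substituting this back into (5.1) and shifting, we obtain
$$\alpha_{n+j}=q_j\alpha_n\quad\text{on }G . \tag{5.2}$$
Hence $q_j^p=1$, and $G$ contains no nonzero constant sequence. If $h$ is the greatest common divisor of $p$ and the elements of $\mathcal S$, then
$$\dim G\le h\le p/2,\qquad\text{so}\qquad\dim G\le\lceil m/2\rceil . \tag{5.3}$$

From now on, until the end of Section 5.3, the chain is autonomous. In particular $K$, $\ell$ and $\Lambda$ are constant.

We say that the chain *splits* if there are real projections $e_n$, not all $0$ and not all $1$, with $e_nJ=Je_{[n]}$. The variables $e_nx_n$ and $(1-e_n)x_n$ then satisfy independent equations.

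If $h\ge2$, the chain splits, with $e=\sum_{h\mid j}e^{(j)}$. Indeed, the identity $A_0J=JA_{[0]}$ holds on $K$ for every $A\in\mathcal E$, because $\mathcal E$ preserves $N$. For $e$ and its shifts it also holds on $\eta$, by the definition of $h$. Thus $\dim G\le1$ for a chain that does not split.

**The transformations of time.** Apply (2.3) to an arbitrary $X\in L$ and to $\eta\in K$. Since $g$ is not constant, we obtain
$$\ell A_{[n]}=\alpha_n\ell,\qquad \tfrac12\dddot\tau\,\eta_0+(A_n-2\dot\tau)\Lambda\eta=\Lambda A_{[n]}\eta\quad(\eta\in K), \tag{5.4}$$
where the first equation defines $\alpha_n$ for $X$.

Suppose first that $\ddot\tau\not\equiv0$ for some symmetry. The time derivative of (5.4) shows that $\Lambda\eta=c\,\eta_0$ on $K$, with $c$ constant. Then $\ell(z)\Lambda(z)$ is proportional to $\ell(z)$, and Lemma 3(iii) forces $m=1$. Differentiating (2.3) in $t$ and in $w$, we find that $g'$ is a multiple of $(w-w_0)^{-5}$. If $G\ne0$, this means $q_j=-3$, contradicting $q_j^p=1$. So $G=0$ and $\dim L\le7$.

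Otherwise $\dim L/L_g\le2$. If $\dim L/L_g=1$, then $\dim L\le B(m)+\dim G+1$. The same holds if $\dim N<B(m)$, since $\dim N$ is even.

There remains the case in which $\dim N=B(m)$ and there is a symmetry $D$ with $\tau=t$. We claim that then $\dim G\le1$. For a symmetry with $\tau=st$, eq. (5.4) gives vectors $b_n$ such that
$$\ell_\pm A_{n\pm1}=\alpha_n\ell_\pm,\qquad \Lambda_\pm A_{n\pm1}=(A_n-2s)\Lambda_\pm+b_n\ell_\pm .$$
By induction on $j$, the matrix $A_n$ is triangular in each of the two bases $\{\ell_\pm\Lambda^j_\pm\}$ of Lemma 3(iii). Comparing its eigenvalues, we get the equality of multisets
$$\{\alpha_{n-1-j}-2sj\}_{0\le j<m}=\{\alpha_{n+1+j}-2sj\}_{0\le j<m}. \tag{5.5}$$
Assume $G\neq0$. Since $\sigma D-D\in L_g$, the sequence $\alpha$ of $D$ has $p$-periodic differences. So $\alpha_{n+p}-\alpha_n$ is a constant sequence in $G$, and it vanishes. Averaging $D$ over $p$ shifts, we make its sequence $\alpha$ constant.

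Now apply (5.5) to $D+\delta Y$, with $Y\in L_g$ and $\delta$ small. The terms with $j=0$ must match, so the sequence of $Y$ has period 2. Since $G$ contains no nonzero constant sequence, $\dim G\le1$.

In all autonomous instances of case (a) we have thus found
$$\dim L\le B(m)+\max(3,\ \dim G+1). \tag{5.6}$$

### 5.3 Autonomous chains with $k<m$

We show that $\dim L_g\le B(m)$. Let $G_U$ be the restriction of $G$ to $U$. Let $M$ be the ideal of the $X\in L_g$ with $A|_U=0$, and let $Z\subset M$ consist of its time independent elements. Put
$$\epsilon'=\dim N+\dim G_U-B(k).$$
By Lemma 4 we have $\epsilon'\le2k$, and this is trivial for $k=0$. We must prove that
$$(\dim M-\dim N)+\epsilon'\le B(m)-B(k). \tag{5.7}$$

The time derivative maps $M$ into $N$ with kernel $Z$. Together with Lemma 1 this gives
$$\dim M-\dim N\le\dim Z\le2\bigl(m(m-k)+m\bigr).$$
The right side of (5.7) exceeds the last number by $2k(m-k-1)$. This settles the cases $k=0$ and $k\le m-2$.

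Let $k=m-1\ge1$, so that the right side of (5.7) is $4k+4$. Choose coordinates $x=(u,v)$, with $u$ a scalar and $U=\{u=0\}$. Elements of $M$ have the form
$$X_n=(a_nu+\kappa_n)\partial_u+(c_nu+\mu_n(t))\cdot\partial_v , \tag{5.8}$$
where $\kappa_n$ is constant because $\dot X\in N$. Two such fields commute at a given site if and only if
$$\kappa a'=\kappa'a,\qquad ac'=a'c,\qquad \kappa c'=\kappa'c . \tag{5.9}$$
By Lemma 1, an element with $(a,\kappa,c)=0$ at sites 0 and 1 is central in $M$. If the centre of $M$ is $N$, we get $\dim M-\dim N\le2(k+2)$, and (5.7) follows.

Otherwise some central element has $(a_0,c_0)\neq0$. If it has $(a_0,\kappa_0)\ne0$, then by (5.9) the triples $(a,\kappa,c)$ of all elements at site 0 are proportional. So $\dim Z\le2(k+1)$, and (5.7) follows again.

In the remaining case (5.9) and shift invariance give $a=\kappa=0$ on all of $M$. Then $\dim Z\le4k$, and we are done unless $\epsilon'>4$. By Lemma 4 we need only consider cases (a) and (b).

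**Case (a).** Here $\epsilon'\le k+1$. On $U^3$ we have $J=\Lambda+g\ell$ with $\Lambda$ constant. Impose on $X\in Z$ the $3k+3$ linear conditions
$$X_0=0,\qquad \mu_1=0,\qquad \ell_+c_1=\ell_-c_{-1}=\ell_-\mu_{-1}=0 .$$
Eq. (2.2) at $n=0$ becomes
$$\Lambda_-(c_{-1}u_-+\mu_{-1})+\Lambda_+c_1u_+=0 .$$
So $\Lambda_+c_1=0$, hence $J_+X_1=0$, and $X=0$ by Lemma 1. Thus $\dim Z\le3k+3$, and (5.7) holds.

**Case (b).** Define $\mathfrak g$ and $I$ as in Section 5.1, with $G_U$ in place of $G$. Suppose that $I\supset\mathrm{sl}(k)$. By Levi's theorem, the ideal $\{X\in L_g:A_0|_U=0\}$ contains a subalgebra $\mathfrak s$ mapped isomorphically onto this $\mathrm{sl}(k)$.

At site 0 the fields of $\mathfrak s$ have the form (5.8). Such fields form a solvable algebra, so $\mathfrak s$ vanishes there. At sites $\pm1$, write affine fields as matrices on $V\oplus\mathbb C$. By complete reducibility this module is the sum of $U$, which is the standard module or its dual, and a trivial module. A root vector of $\mathfrak s$ therefore takes its values in a fixed line of $U$. This contradicts Lemma 2.

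So $I\not\supset\mathrm{sl}(k)$. If $\mathfrak g\supset\mathrm{sl}(k)$, then $I$ consists of scalars and $\dim G_U\le k^2+1$. Otherwise we use the classical fact that a proper subalgebra of $\mathrm{sl}(k,\mathbb C)$ has codimension at least $k-1$ (see [9]). It gives $\dim G_U\le2(k^2-k+1)$. In both cases $\epsilon'\le2$, and (5.7) is proved.

### 5.4 Two species with explicit time dependence

Let $m=2$ and let $F$ depend on $t$ arbitrarily. We show that $\dim L\le15$.

**The case $k=2$.** Section 5.1 and eq. (5.3) give $\dim L_g\le12$, except possibly when $\dim N=12$ and $\dim G=1$. It suffices to show that $\dim L/L_g=3$ implies $\dim N\le8$.

Lift $L/L_g$ to a subalgebra $\mathrm{sl}(2)\subset L$. For generic $t_0$ it contains a field $X$ with $\tau(t_0)=0$ and $\dot\tau(t_0)=1$. The adjoint eigenvalues of $X$ in $\mathrm{sl}(2)$ are $0,\pm1$, so the eigenvalues of each $A_n$ belong to $\{0,\pm\frac12\}$. Since $X$ normalizes $N$, the matrix $A_{[0]}$ preserves $K(t_0)$.

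At $t=t_0$ put $R\eta=J\eta-\frac14\dddot\tau\,\eta_0$ for $\eta\in K(t_0)$. Eq. (2.3) becomes
$$(A_0-2)R=RA_{[0]}.$$
The matrices $A_0-2$ and $A_{[0]}$ have no common eigenvalue, so $R=0$. All translations thus satisfy $\ddot\nu_0=c(t)\nu_0$, with one scalar function $c$. Lemma 1 gives $\dim N\le8$.

**The case $k\le1$.** Now $\dim N\le4$, and we show that $\dim L_g\le12$. Let $\mathfrak g=\{A_0:A\in G\}$.

If $\mathfrak g\supset\mathrm{sl}(2)$, then $k=0$, and $L_g\cong G$ is reductive. At each site and time its semisimple part has a unique fixed point, which is then fixed by all of $L_g$. So $X_n$ is determined by $A_n$, and $\dim L_g\le8$.

Otherwise $\mathfrak g$ is solvable, and we can write
$$X_n=(a_nu+\kappa_n(t))\partial_u+(c_nu+d_nv+\mu_n(t))\partial_v .$$
Let $\mathfrak n$ be the ideal defined by $a=d=0$. Up to sign, its commutators are $(\kappa_nc'_n-\kappa'_nc_n)\partial_v$.

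*Step 1: $\dim\mathfrak n\le8$.* This is clear if $\mathfrak n=N$. If $\mathfrak n\neq N$ is Abelian, then $\kappa_n=\theta(t)c_n$ on $\mathfrak n$ for a fixed function $\theta$. Lemma 3(ii) then applies to the unknowns $c_n$, $\mu_n$.

If $\mathfrak n$ is not Abelian, then for each $n$ it contains an element with $c_n=0$ and $\kappa_n\neq0$. Its centre therefore lies in $N$. By Lemma 1, the subalgebra $\mathfrak n_0$ defined by $c_0=c_1=0$ is Abelian.

If $c_2$ vanishes on $\mathfrak n_0$, then $\mathfrak n_0$ is shift invariant and equals $N$. If not, commutativity shows that $c_0=c_1=c_2=0$ implies $\kappa_2=0$. An element with $c_0=\dots=c_3=0$ then commutes with $\mathfrak n$ at sites 2 and 3. It is central, and so lies in $N$. In both cases $\dim\mathfrak n\le4+\dim N\le8$.

*Step 2: the diagonal part.* Let $\mathfrak h$ be a Cartan subalgebra of the solvable algebra $L_g$, so that $L_g=\mathfrak h+\mathfrak n$. If $a=d=0$ on $L_g$, Step 1 suffices.

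Suppose that neither $a$ nor $d$ vanishes identically. Some $X\in\mathfrak h$ has $A_0$ and $A_1$ invertible. Move the origins at these two sites so that $X$ is linear there. The map $\mathrm{ad}\,X$ is nilpotent on $\mathfrak h$ and invertible on the constant terms, so all of $\mathfrak h$ is linear there. A nilpotent subalgebra of $\mathrm{gl}(2)$ has dimension at most 2. Hence $\dim\mathfrak h\le4$ and $\dim L_g\le12$.

Finally, suppose that exactly one of $a$, $d$ is nonzero, and call it $b$. The eigenvalues of $\mathrm{ad}\,X$ on the fields at site $n$ lie in $\{0,\pm b_n\}$.

- If $L_g$ is not nilpotent, then by shift invariance each functional $b_j$ is a root, up to sign. A corresponding root vector vanishes at all sites with $b_n\ne\pm b_j$. Lemma 1 gives $b_j\in\{\pm b_0,\pm b_1\}$, so $\dim L_g\le2+8$.
- If $L_g$ is nilpotent, then in a suitable basis $X_n=b_n(u+\theta(t))\partial_u+\mu_n(t)\partial_v$. Lemma 3(ii) gives $\dim L_g\le8$.

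## 6. THE MAXIMALLY SYMMETRIC INTERACTIONS

We now construct chains that attain the bounds. Each is autonomous, and is linear apart from one term $1/w_n$, where $w_n=\ell x_{[n]}$. In each, both families $\{\ell_\pm\Lambda_\pm^j\}_{j<m}$ consist of the $m$ coordinate functions, up to sign. By Lemma 3(iii), $\dim N=B(m)$, and consequently $U=V$.

For such a chain $L$ is finite dimensional. Indeed, a symmetry commuting with $N$ satisfies $\tau\dot\nu_n=(\frac12\dot\tau+A_n)\nu_n$ for all $\nu\in N$. For each $t_0$ there is a translation with $\nu(t_0)=0$ and $\dot\nu(t_0)\neq0$. So $\tau=0$, and then $A=0$. Thus $L/N$ embeds in $\mathrm{End}\,N$.

**Series A.** For $i=1,\dots,m$, with $x^{m+1}=0$, take
$$\ddot x^i_n=x^{i+1}_{n+1}-x^{i+1}_{n-1}+\frac{\delta_{i1}}{w_n},\qquad w_n=x^1_{n+1}-x^1_{n-1}. \tag{6.1}$$
Besides the translations, this chain allows
$$\partial_t,\qquad t\partial_t+\sum_{n,i}(3-2i)\,x^i_n\partial_{x^i_n},\qquad \sum_{n,i}(-1)^{n+i}x^i_n\partial_{x^i_n}. \tag{6.2}$$
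Hence $\dim L\ge B(m)+3$.

This chain does not split. Let $f$ be the first basis vector, so that $J=\Lambda-w^{-2}f\ell$. The identity $e_nJ=Je_{[n]}$ requires
$$e_nf=\alpha_nf,\qquad \ell e_{[n]}=\alpha_n\ell,\qquad e_n\Lambda=\Lambda e_{[n]}$$
for some numbers $\alpha_n$. Since $\ell_+f=1$, the sequence $\alpha_n$ is a constant $\alpha$. Then $\ell_+\Lambda_+^je_n=\alpha\,\ell_+\Lambda_+^j$ for all $j$, so $e_n=\alpha$.

For $m=1$, eq. (6.1) is a known equation with seven symmetries [3]. For $m=2$ it is (1.2). Its 15 generators are the three fields (6.2) and, for $s=\pm1$,
$$s^n\partial_{u_n},\quad s^nt\,\partial_{u_n},\quad s^n\partial_{v_n},\quad s^nt\,\partial_{v_n},\quad s^n\bigl(n\,\partial_{v_n}+st^2\partial_{u_n}\bigr),\quad s^n\bigl(nt\,\partial_{v_n}+\tfrac13st^3\partial_{u_n}\bigr),$$
each summed over $n$. Translations of degree two and three in $t$ appeared earlier in [4]. Replacing $v$ by $u+v$ makes both equations depend on the neighbours, as is required in [1].

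**Series B.** Let $p$ be the even one of the numbers $m$, $m+1$. Label the species by $i\in\mathbb Z/p$. If $p=m+1$, put $x^0=0$ and omit its equation. Take
$$\ddot x^i_n=x^{i+1}_{n+1}+x^{i-1}_{n-1}+\frac{\delta_{i,p/2}}{w_n},\qquad w_n=x^1_{n+1}-x^{-1}_{n-1}. \tag{6.3}$$
This chain allows $\partial_t$ and all fields
$$\sum_{n,i}\alpha_{n-i}\,x^i_n\partial_{x^i_n},\qquad \alpha_{n+p/2}=-\alpha_n .$$
Hence $\dim L\ge B(m)+\lceil m/2\rceil+1$. The chain consists of $\lceil m/2\rceil$ interlaced subsystems, each with its own scaling symmetry.

**Site dependent interactions.** Uniformity of the chain cannot be dropped. For $x_n=(u_n,v_n)$ consider
$$\ddot x_n=(|x_{n-1}|^2+|x_{n+1}|^2)\,x_n+\theta_n(u_n^3,0),$$
where $\theta_n=0$ for $1\le n\le s$ and $\theta_n=1$ otherwise. The quadratic terms in (2.2) give $\lambda=0$, and the cubic terms give $\ddot\tau=0$.

After subtracting multiples of $\partial_t$ and $t\partial_t-\sum x_n\cdot\partial_{x_n}$, the terms in $x_\pm$ show that each $A_n$ is antisymmetric. The remaining terms give $\theta_nA_n=0$. The symmetry algebra therefore has dimension exactly $s+2$, and $s$ is arbitrary.

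Combining Sections 5 and 6, we obtain the main result.

**Theorem.** *Suppose that the symmetry algebra $L$ of the chain (1.1) is finite dimensional.*

1. *If $m=2$, then $\dim L\le15$, for any dependence of $F$ on time.*
2. *If the chain is autonomous, then for every $m\geq1$*
$$\dim L\le2m(m+1)+\max\bigl(3,\ \lceil m/2\rceil+1\bigr).$$
3. *If the chain is autonomous and does not split, then $\dim L\le2m(m+1)+3$.*

*All three bounds are attained. The chain (6.1) attains the first, the third, and the second for $m\le4$. The chain (6.3) attains the second for $m\ge3$. For two species with site dependent interactions, every finite dimension $\ge2$ occurs.*

## 7. SUMMARY AND CONCLUSIONS

Table 1 gives the first values of the maxima. The value 7 agrees with [2]. The value 15 covers all symmetry algebras of uniform two species chains, solvable or not, and exceeds the largest finite dimension, 10, in the family classified in [1].

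**Table 1.** Largest finite dimension of $L$ for autonomous chains.

| Number of species $m$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| All chains | 7 | 15 | 27 | 43 | 64 | 88 | 117 |
| Chains that do not split | 7 | 15 | 27 | 43 | 63 | 87 | 115 |

The proof also shows where large algebras come from.

1. The leading term $2m(m+1)$ is supplied by translations. They are most numerous when the nonlinearity involves a single linear form, through which the linear part of the dynamics reveals the species one at a time.
2. Matrix symmetries generally cost at least as many translations as they add generators. For an autonomous chain, the gauge algebra can have dimension above $2m(m+1)$ only in case (a) with $U=V$. The nonlinearity is then a sum of powers of one affine function.

Three problems remain. The first is to allow explicit time dependence for $m\ge3$, where the arguments of Sections 5.2 and 5.3 use time translations. The second is to list all interactions that attain the maxima. The third is to find the maxima for chains with a potential.
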